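\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem*{mainthm}{Main theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\uk}{{\underline k}}
\newcommand{\Mloc}{M^{\mathrm{loc}}}
\newcommand{\Mb}{\overline M}
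\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}

\title{Equations of the minimal compactification and bad reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an effective form of the construction of the minimal compactification of Siegel varieties with parahoric level at a prime $p$. We determine the weights whose modular forms define this compactification. We then give bounds for the degrees of generators of the corresponding graded rings, for very ampleness, and for the compactification to be defined by quadrics. These bounds hold at the place of bad reduction. They are polynomial in the genus and depend neither on $p$ nor on the level.
\end{abstract}

\maketitle

Fix an integer $g\geq2$, a prime $p$, an integer $n\geq3$ prime to $p$, and a subset $\mathcal D=\{d_1<\dots<d_s\}$ of $\{1,\dots,g\}$. Let $\cA=\cA_{g,n,0}$ be the moduli scheme over $\Z[1/n]$ of principally polarized abelian schemes $G_0$ of genus $g$ with a principal level $n$ structure and an isotropic flag $H_1\subset\dots\subset H_s\subset G_0[p]$, where $H_i$ is finite flat of order $p^{d_i}$. It has bad reduction at $p$, and its relative dimension is
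\[ r=g(g+1)/2 . \]
Put $G_i=G_0/H_i$, and let $\omega_i$ be the determinant of the sheaf of invariant differentials of $G_i$. For a weight $\uk=(k_0,\dots,k_s)\in\Z^{s+1}$, set
\[ \omega^\uk=\bigotimes_{i=0}^s\omega_i^{k_i},\qquad R(\uk)=\bigoplus_{j\geq0}H^0(\cA,\omega^{j\uk}). \]
Stroh \cite{St2} proved that $R(1,\dots,1)$ is finitely generated, and that $X^*=\Proj R(1,\dots,1)$ is a compactification of $\cA$ stratified by Siegel varieties of parahoric level. This is the \emph{minimal compactification}. Each $\omega_i$ extends to a line bundle on $X^*$, and their product is ample.

This theorem has been extended to PEL type by Lan \cite{Lan1}, to Hodge type by Madapusi Pera \cite{MP} and to abelian type by Wu \cite{Wu}. Mao and Wu \cite{MW} have shown that the resulting models are canonical. These results are qualitative. They do not say which modular forms generate the ring or embed $X^*$. Spreading out from characteristic zero does not help, since the variety changes with $p$ and the fibre of interest is the one at $p$.

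In this article we answer these questions with bounds that depend only on $g$. Theorem~\ref{main} gives slightly sharper constants than the following statement.

\begin{mainthm}
Let $\uk\in\Z^{s+1}$ and $\kappa=\min_i k_i$. The following hold over $\Z[1/n]$, for all $p$, $n$ and $\mathcal D$.
\begin{enumerate}
\item The sheaf $\omega^\uk$ is ample on $X^*$ if and only if $\kappa\geq1$. In that case $X^*=\Proj R(\uk)$, and $R(\uk)$ is generated in degrees $\leq 300\,r^2$.
\item If $\kappa\geq58\,r^2$, then $H^a(X^*,\omega^\uk)=0$ for $a>0$, and $H^0(\cA,\omega^\uk\otimes M)=H^0(\cA,\omega^\uk)\otimes M$ for every $\Z[1/n]$-module $M$.
\item If $\kappa\geq300\,r^2$, then $\omega^\uk$ is very ample on $X^*$.
\item If $\kappa\geq400\,r^3$, then $R(\uk)$ is generated over $R(\uk)_0=\Z[1/n,\zeta_n]$ in degree one, with quadratic relations.
\end{enumerate}
\end{mainthm}

This uniformity depends on using mixed weights. If $d_1<g$ and $p$ is odd, the ring of integral modular forms in the usual sense, $R(1,0,\dots,0)$, needs a generator of degree at least $(p-1)/2$ (Proposition~\ref{wall}). We do not claim that our constants are optimal, and we do not determine their true order of growth. Some dependence on $g$ is needed in (2), because $H^r(X^*_\Q,\omega^\uk)\neq0$ when $\sum k_i=g+1$.

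Ampleness for positive weights is known \cite{St2,Lan1}. The main ingredient for the rest is a vanishing theorem on the singular, reducible fibre at $p$. At large primes of good reduction, Lan and Suh \cite{LS} obtained sharp vanishing theorems by the method of Deligne and Illusie, which does not apply to that fibre. We use instead the Frobenius splitting of the local model to produce modular forms that annihilate cohomology. Combining Frobenius with Castelnuovo--Mumford regularity to produce sections is an idea of Keeler and Schwede \cite{Ke,Sch}.

\subsection*{Plan of the article}
The first part recalls the boundary charts and extends the local model diagram to the boundary. The second part constructs modular forms of small weight without common zero, and studies restriction to the strata. The third part proves the vanishing theorem. The fourth part applies it to $X^*$.

\section{Recollections on the compactifications of $\cA_{g,n,0}$}

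In the first three parts we allow $g=1$ and $s=0$, since these cases occur in the boundary. We put $d_0=0$ and $L=\bigotimes_{i=0}^s\omega_i$. A sheaf is called \emph{acyclic} if its higher cohomology vanishes.

\subsection{Boundary charts}
The following facts are proved in \cite{St1,St2}; see \cite{FC} for $s=0$, and \cite{Lan2} for arbitrary projective cone decompositions.

The scheme $X^*$ is normal, and $L$ is ample on it. A toroidal compactification $X$ of $\cA$ is normal and flat over $\Z[1/n]$, with reduced fibres. We write $D$ for its reduced boundary. There is a morphism $\pi\colon X\to X^*$ with $\pi_*\cO_X=\cO_{X^*}$. The $G_i$ and their duals $G_i^t$ extend to semi-abelian schemes on $X$.

We have $\omega_{G_i^t}\simeq\omega_i$ on $X$. Indeed, on $\cA$ this is the canonical triviality of the determinant of de Rham homology. Over $\Q$ this isomorphism is a constant multiple of the one induced by the polarization, so it extends to $X$ by normality.

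Let $V=\Z^{2g}$ be the standard symplectic lattice. The strata of $X^*$ are indexed by the isotropic direct summands $V'\subset V$, modulo the level group. To $V'$ is attached a tower
\[ \cM_{V'}\longrightarrow\cB_{V'}\longrightarrow\cA_{V'} , \]
whose terms parametrize chains of $1$-motives, their semi-abelian parts and their abelian parts. The stratum is $\cA_{V'}$, a Siegel variety of genus $g-\operatorname{rk}V'$ and of parahoric level. The second arrow is an abelian scheme. The first is a torsor under a torus whose character group $S_{V'}$ is a lattice of quadratic forms on $V'$. Each $\lambda\in S_{V'}$ thus gives a line bundle $\cL(\lambda)$ on $\cB_{V'}$, which is relatively ample if $\lambda$ is positive definite.

Let $\Gamma_{V'}\subset\mathrm{GL}(V')$ be the image of the stabilizer of $V'$ in the level group. Its elements are congruent to $1$ modulo $n$. The completion of $X$ along $\pi^{-1}(\cA_{V'})$ is the quotient by $\Gamma_{V'}$ of a completed torus embedding of $\cM_{V'}$. For a geometric point $x$ of $\cA_{V'}$, the Fourier--Jacobi expansion gives
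\begin{equation}\label{FJ}
\widehat\cO_{X^*,x}=\Bigl(\prod_{\lambda\in S_{V'},\ \lambda\geq0}H^0\bigl(\widehat\cB_{V',x},\cL(\lambda)\bigr)\Bigr)^{\Gamma_{V'}},
\end{equation}
where $\widehat\cB_{V',x}$ is the completion along the fibre over $x$.

\subsection{Combinatorial data and change of level}
We fix a smooth projective admissible cone decomposition, with polarization function $\psi$. On the cone attached to $V'$, the function $\psi$ is the minimum of positive definite forms $\lambda_\sigma\in S_{V'}$ indexed by the maximal cones, and $\sigma$ is the locus where $\psi=\lambda_\sigma$. It defines an invertible ideal $J\subset\cO_X$ whose cosupport is $D$. This ideal is $\pi$-ample \cite{Lan2}. After multiplying $\psi$ by a large even integer, we may assume that $\lambda_\sigma\in2S_{V'}$ and that $J(D)$ is also $\pi$-ample.

Let $n'$ be a power of $n$. At level $n'$ the lattices $S_{V'}$ are multiplied by $n/n'$. We keep the same decomposition, which is still smooth, and use the function $(n/n')\psi$. Denote the resulting objects by $X'$, $X'^*$, $\pi'$, $D'$ and $J'$. The morphism $f\colon X'\to X$ is the quotient by a finite group whose order divides a power of $n$. Its ramification index along the boundary is $n'/n$, so that $f^*D=(n'/n)D'$ and $f^*J=J'^{\,n'/n}$.

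\begin{lemma}\label{level}
If $n'$ is large enough, then:
\begin{enumerate}
\item[(a)] $J'$ is $\pi'$-ample and $\pi'$-generated;
\item[(b)] $L\otimes J'^j$ and $L\otimes J'^j(D')$ are ample on $X'$ for $1\leq j\leq r+1$;
\item[(c)] $\cO_X(-D)$ is a direct summand of $f_*J'^{\,r^2+r+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $\Q$-line bundles, the sheaves in (b) are the pull-backs of $L\otimes(J^j)^{\epsilon}$ and $L\otimes(J^j(D))^{\epsilon}$, with $\epsilon=n/n'$. These are ample for small $\epsilon$. The sheaf $\cO_X(-D)$ is the sheaf of invariants of $f_*J'^{\,r^2+r+1}$ once $n'/n$ exceeds the multiplicities of $J^{r^2+r+1}$. This gives (c).

For (a) we use Poincar\'e series, as in \cite[V.5]{FC}. Let $y$ be a geometric point of $X'$ over $x\in\cA_{V'}$. It lies in the stratum of a cone $\tau$ that meets the interior of the cone attached to $V'$. Choose a maximal cone $\sigma\supset\tau$. The bundle $\cL(\lambda_\sigma)$ is the square of a relatively ample bundle. It therefore has a section $t$ over $\widehat\cB_{V',x}$ that does not vanish at the image of $y$.

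The series $\sum_{\gamma\in\Gamma_{V'}}\gamma t$ lies in the completed stalk of $\pi'_*J'$ at $x$. As a section of $J'$, the term $\gamma t$ vanishes at $y$ unless $\tau\subset\gamma\sigma$. At level $n$ there are finitely many orbits of pairs $(\tau,\sigma)$, and each pair admits finitely many such $\gamma$. For large $n'$ only $\gamma=1$ remains, and the series generates $J'$ at $y$.
\end{proof}

The choice of $n'$ may depend on $p$. This will not affect our bounds.

\subsection{Extension of the local model diagram}\label{locmod}
Let $(\Lambda_j)_{j\in\Z}$ be the standard self-dual lattice chain, with $\Lambda_0=V\otimes\Z_p$ and $\Lambda_{j-2g}=p\Lambda_j$. Keep only the indices congruent to some $\pm d_i$ modulo $2g$. Let $\cG$ be the group scheme of symplectic automorphisms of this chain. It is smooth over $\Z_p$, with generic fibre $\mathrm{Sp}_{2g}$, and it acts on the local model
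\[ \Mloc\subset\prod_{i=0}^s\mathrm{Gr}(g,\Lambda_{d_i}). \]
The de Rham homology of the $G_i$ and $G_i^t$, with its Hodge filtration, defines a smooth morphism $\cA_{\Z_p}\to[\Mloc/\cG]$ \cite{dJ,RZ}.

These sheaves have canonical locally free extensions to $X$, with exact sequences
\begin{equation}\label{hodge}
0\longrightarrow\Omega_{G_i^t}\longrightarrow\cH_i\longrightarrow\Lie G_i\longrightarrow0
\end{equation}
(\cite[VI.4]{FC}, \cite[\S8]{Lan2}). On a boundary chart they are the de Rham realizations of the $1$-motives. These depend only on the semi-abelian parts of the $1$-motives and of their duals. On the chart, the whole filtered polarized chain is thus pulled back from $\cB_{V'}$.

\begin{proposition}\label{diagram}
The trivializations of the extended chain form a $\cG$-torsor $u\colon\widetilde X\to X_{\Z_p}$. The Hodge filtration defines a smooth equivariant morphism $v\colon\widetilde X\to\Mloc$. The relative canonical bundles are, equivariantly, $K_u\simeq\cO$ and $K_v\simeq u^*\cO(-D)$.
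\end{proposition}

\begin{proof}
The completed strict local ring at a closed boundary point is a power series ring $R$ over the corresponding ring $R_0$ of $\cB_{V'}$. The open set $U=\Spec R\setminus D$ is faithfully flat over $R_0$. Hence the chain over $R_0$ is locally standard, and defines a morphism $\Spec R_0\to[\Mloc/\cG]$. The composite $U\to\cA_{\Z_p}\to[\Mloc/\cG]$ is regular. By faithfully flat descent, so is the morphism from $\Spec R_0$, and therefore the one from $\Spec R$. This proves the first two assertions.

The bundle $K_u$ is given by a character of $\cG$, so it is trivial. Consider the union of $X_{\Q_p}$ and of the smooth locus of $\cA_{\Z_p}$. Its complement has codimension $\geq2$. Over this open set the Gauss--Manin connection is a logarithmic connection on $\widetilde X$. Composing horizontal lifting with $dv$ gives the Kodaira--Spencer map $u^*T_X(-\log D)\to v^*T_{\Mloc}$. It is an isomorphism, by Grothendieck--Messing theory in the interior and by \cite[III.9, IV.5.7]{FC} along $D_{\Q_p}$. Taking determinants gives the formula for $K_v$, which extends by normality.
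\end{proof}

\section{Siegel modular forms}

\subsection{Theta constants}
It is classical that theta constants make the Hodge bundle semi-ample \cite[IX.2.1]{MB2}. We need an explicit exponent, valid in every characteristic and at every level. For this we use the lattice $E_8$.

\begin{proposition}\label{theta}
Let $h\geq2$ and $n\geq3$. Let $\cA_{h,N}^*$ be the minimal compactification over $\Z[1/n]$ in genus $h$ and principal level $N$. The sheaf $\omega^m$ is globally generated on $\cA_{h,N}^*$ in each of the following cases:
\begin{enumerate}
\item[(a)] $N=n^2$ and $m=4$;
\item[(b)] $N=n$ and $m=4n$;
\item[(c)] $N=n$, $m=8$ and $n^2>16h$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Construction of the forms.} For the moment let $h\geq1$. Let $Q=\sum_{i\leq j}q_{ij}x_ix_j$ be the quadratic form of $E_8$. Let $A$ be a principally polarized abelian scheme of genus $h$, with Poincar\'e bundle $\mathcal P$ on $A\times A$. On $B=A\otimes E_8$, the bundle $\cT=\bigotimes\mathrm{pr}_{ij}^*\mathcal P^{q_{ij}}$ is symmetric and rigidified, and it defines a principal polarization. Let $\Theta$ be its theta divisor and $\cN$ its direct image, a line bundle. A section $x$ of $B$ gives a section $\vartheta_x$ of $\cN^{-1}\otimes x^*\cT$, which vanishes exactly where $x\in\Theta$.

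Write $\mathbf e(z)=e^{2\pi iz}$, and $Q_\tau(v)=\frac12\sum\tau_{ij}\,v_i\cdot v_j$ for $v\in E_8^h\otimes\Q$. The series
\[ \theta(\tau,z)=\sum_{v\in E_8^h}\mathbf e\bigl(Q_\tau(v)+v\cdot z\bigr) \]
is a Jacobi form of weight $4$ and level one. It trivializes $\cN\otimes\omega^4$ on $\cA_h(\C)$. Its value $\theta_0$ along the zero section has integral Fourier coefficients and constant term $1$. The trivialization is therefore algebraic and defined over $\Q$. The fibres of $\cA_h$ over $\Z$ are integral, so some multiple $c\theta$ with $c\in\Q^\times$ trivializes $\cN\otimes\omega^4$ over $\Z$. Since $c\theta_0$ is integral, $c\in\Z$. We use $c\theta$ to identify $\cN^{-1}$ with $\omega^4$.

For an $n$-torsion point $x=a\tau+b$ of $B$, put
\[ \theta_x(\tau)=\mathbf e\bigl(Q_\tau(a)\bigr)\,\theta(\tau,a\tau+b)=\sum_v\mathbf e\bigl(Q_\tau(v+a)+v\cdot b\bigr). \]
The isomorphism $[n]^*\cT\simeq\cT^{n^2}$ trivializes $x^*\cT^{n^2}$. The two sides have the same factor of automorphy, and evaluating this factor at the period $nx$ gives
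\begin{equation}\label{compare}
\vartheta_x^{n^2}=(c\,\theta_x)^{n^2}.
\end{equation}
By the $q$-expansion principle \cite[V.1]{FC}, $\theta_x^{n^2}$ is an integral modular form of level $n$. By \eqref{compare}, it does not vanish at any point of $\cA_{h,n}$ where $x\notin\Theta$.

View $E_8$ as the order of Cayley integers, and let $\alpha$ be left multiplication by an element of norm $n-1$. Then $\alpha$ permutes $B[n]$. Since $\mathcal P$ is biadditive and symmetric, $\alpha^*\cT\simeq\cT^{n-1}$. For the same reason $x^*\cT^n$ is trivial if $nx=0$, and $x^*\cT$ is trivial if moreover $x$ is divisible by $n$. In cases (a), (b) and (c) respectively, the sections $\vartheta_x$, $\vartheta_x^n$ and $\vartheta_x\vartheta_{\alpha x}$ are thus modular forms of weight $m$ and level $N$. For $h\geq2$, by \eqref{compare}, they are non-zero constant multiples of
\[ \theta_x,\qquad\theta_x^n,\qquad\theta_x\theta_{\alpha x}. \]
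By the $q$-expansion principle, these series define sections of $\omega^m$ on $\cA_{h,N}^*$. We show that they have no common zero as $x$ runs over $B[n]$.

\emph{Reduction to the interior.} The group $\mathrm{Sp}_{2h}(\Z)$ permutes these forms up to roots of unity, and it is transitive on the strata of a given genus $h'$. On the standard stratum, $\theta_{(x',0)}$ restricts to the series $\theta_{x'}$ of genus $h'$, and to $1$ if $h'=0$. It therefore suffices to prove the following, in every genus $h\geq1$ and over an algebraically closed field of positive characteristic prime to $n$. There is $x\in B[n]$ outside $\Theta$; and if $n^2>16h$, one can choose it with $\alpha x$ also outside $\Theta$.

\emph{Torsion points.} The theta group of $\cT^{n^2}$ acts irreducibly on its sections \cite[\S1]{Mu1}. So the translates of $[n]^*\Theta$ by $B[n^2]$ span the linear system $|\cT^{n^2}|$, which has no base point. One of them avoids the origin, and this gives the first assertion.

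For the second, put $t=8h=\dim B$. The divisor $[n]_*\Theta$ is numerically equivalent to $n^{2t-2}\Theta$, so one of its translates lies in $|n^{2t-2}\Theta|$. Its multiplicity at $0$ is at least $\#(\Theta\cap B[n])$. By a theorem of Hacon \cite{Ha}, a divisor in $|j\Theta|$ has multiplicity at most $jt$ at every point. The proportion of points of $B[n]$ that lie on $\Theta$ is therefore at most $t/n^2<1/2$.
\end{proof}

\begin{corollary}\label{free}
There is a positive integer $m\leq128\sqrt{8g}$ such that every $\omega_i^m$ is globally generated on $X^*$. If $n^2$ divides $n'$, every $\omega_i^{32}$ is globally generated on $X'^*$.
\end{corollary}

\begin{proof}
By Zarhin's trick \cite[IX.1]{MB2}, $(G_i\times G_i^t)^4$ has a principal polarization. Its $n$-torsion is constant. We obtain a morphism $\cA\to\cA_{8g,n}$ under which $\omega$ pulls back to $\omega_i^8$. Any trait in $X$ whose generic point lies in $\cA$ maps to a toroidal compactification of $\cA_{8g,n}$, compatibly with the semi-abelian schemes. Since $X$ is normal, generating sections of $\omega^j$ on $\cA_{8g,n}^*$ therefore give generating sections of $\omega_i^{8j}$ on $X$, and hence on $X^*$. By Proposition~\ref{theta} we may take $m=64$ if $n^2>128g$, and $m=32n$ otherwise. Case (a) gives the last assertion in the same way.
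\end{proof}

In particular every $\omega_i$ is nef.

\subsection{Restriction to the strata}\label{strata}
Let $V'\subset V''$ be isotropic direct summands of $V$. Write $\cM'\to\cB'\to\cA_{V''}$ for the tower attached to the cusp $V''/V'$ of $\cA_{V'}$. Passing to a subquotient of the $1$-motives gives a morphism $\cM_{V''}\to\cM'$ over a morphism $\cB_{V''}\to\cB'$. It is equivariant for the stabilizer of $V'$ in $\Gamma_{V''}$.

There is a symplectic basis of $V$ adapted both to $V'\subset V''$ and to the parahoric flag. It splits the homomorphism $\cB_{V''}\to\cB'$, as well as the corresponding homomorphism of tori. Thus $\cB'$ is a direct factor of $\cB_{V''}$. The characters attached to $\cM'$ are exactly the $\lambda\in S_{V''}$ whose radical contains $V'$. For these, $\cL(\lambda)$ is pulled back from $\cB'$.

Restricting a modular form to $\cA_{V'}$ keeps exactly these terms of its Fourier--Jacobi expansion at $V''$. This is the classical formula for the Siegel operator, and by flatness it can be checked over $\C$. In particular the constant terms are preserved. So the restrictions of forms without common zero on $X^*$ have no common zero on the minimal compactification $X_{V'}^*$ of $\cA_{V'}$. The inclusion of the stratum therefore extends to a finite morphism
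\[ \nu_{V'}\colon X_{V'}^*\longrightarrow X^*, \]
which maps strata isomorphically onto strata.

The pull-back of $\omega_i$ is the Hodge bundle of the abelian part of $G_i$. Every member of the universal chain on $\cA_{V'}$ occurs as such an abelian part. Hence, if $k_i\geq\kappa\geq0$ for all $i$, then all the weights of $\nu_{V'}^*\omega^\uk$ are at least $\kappa$.

Let $\cI_h\subset\cO_{X^*}$ be the ideal of the reduced union of the strata of genus $\leq h$, so that $\cI_{-1}=\cO_{X^*}$ and $\cI_g=0$. Let $\cI_{V'}$ be the ideal of the reduced boundary of $X_{V'}^*$. The next statement is familiar in the case of good reduction.

\begin{proposition}\label{siegel}
\begin{enumerate}
\item[(a)] We have $\cI_{h-1}/\cI_h\simeq\bigoplus\nu_{V'*}\cI_{V'}$, where the sum is over the strata of genus $h$.
\item[(b)] We have $\pi_*(\cO_X\otimes M)=\cO_{X^*}\otimes M$ for every $\Z[1/n]$-module $M$.
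\end{enumerate}
\end{proposition}

\begin{proof}
(a) The restriction map is injective. We check surjectivity after completing at a geometric point $x$ of a stratum $\cA_{V''}$. The points of $\coprod X_{V'}^*$ over $x$ correspond to the $\Gamma_{V''}$-orbits of direct summands $V'\subset V''$ of rank $g-h$. At such a point, an element of the completion of $\cI_{V'}$ is an invariant series supported on the positive definite forms on $V''/V'$. Pull it back to $\cM_{V''}$, and sum its translates under $\Gamma_{V''}/\mathrm{Stab}(V')$. The result is an element of \eqref{FJ}, and the radicals of its terms lie in the orbit of $V'$. It restricts to the given series at the chosen point, and to zero at the others.

(b) It suffices to show that $R^1\pi_*\cO_X$ is torsion-free. Equivalently, $\cO_{X^*}\to\pi_*(\cO_X/\ell)$ must be surjective for every prime $\ell\nmid n$. An element of the completed stalk of the target at $x$ is a $\Gamma_{V''}$-invariant series as in \eqref{FJ}, with coefficients modulo $\ell$.

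Consider one index $\lambda$, with radical $V'$. Then $\cL(\lambda)$ comes from a relatively ample bundle on the direct factor $\cB'$, so its sections modulo $\ell$ lift. The stabilizer of $\lambda$ acts on $V''/V'$ through a finite group of matrices congruent to $1$ modulo $n\geq3$. It thus acts trivially on $V''/V'$, and hence on these sections. We can therefore lift one coefficient in each orbit and take its translates.
\end{proof}

\section{Frobenius splitting and vanishing}

In this part $\ell$ is a prime not dividing $n$, and $q=\ell^e$. We write $F$ for the absolute Frobenius, and put $N_e=(q-1)/(\ell-1)$.

\subsection{A vanishing criterion}
The following lemma is a twisted form of the usual vanishing theorem for Frobenius split varieties \cite[1.2.8]{BK}.

\begin{lemma}\label{criterion}
Let $Y$ be a projective scheme of dimension $r$ over $\overline\F_\ell$, and let $A$ be an ample line bundle on $Y$. Suppose that, for all large $e$, the space
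\[ S_e=\{\phi(1)\ :\ \phi\in\Hom(F_*^e\cO_Y,A)\}\subset H^0(Y,A) \]
has no base point. Then every line bundle $N$ such that $N\otimes A^{-r}$ is ample is acyclic.
\end{lemma}

\begin{proof}
The $S_e$ decrease, so they are all equal for large $e$. Choose general elements $s_1,\dots,s_r$ of this common value. They form a regular sequence, since a general element vanishes at no point of a given finite set. Let $Y_j$ be defined by $s_1,\dots,s_j$, and let $Y_j^{[q]}$ be defined by $s_1^q,\dots,s_j^q$.

Let $0\leq j<r$, and write $s_{j+1}=\phi(1)$. The map $\phi$ induces a map $F_*^e\cO_{Y_j^{[q]}}\to A|_{Y_j}$. Therefore
\[ s_{j+1}\colon H^a(Y_j,N\otimes A^{-1})\longrightarrow H^a(Y_j,N) \]
factors through $H^a\bigl(Y_j^{[q]},(N\otimes A^{-1})^q\bigr)$. The Koszul complex resolves this last sheaf by sums of the bundles $(N\otimes A^{-t})^q$, with $1\leq t\leq j+1\leq r$. These are acyclic for large $q$. So for $a>0$ the displayed map is zero, and $H^a(Y_j,N)$ injects into $H^a(Y_{j+1},N)$. Since $Y_r$ is finite, $H^a(Y,N)=0$.
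\end{proof}

For a scheme $Z$ of finite type over $\overline\F_\ell$, define a coherent sheaf $\cK_{Z,e}$ by
\[ F_*^e\cK_{Z,e}=\mathcal Hom(F_*^e\cO_Z,\cO_Z). \]
On the smooth locus it is $K_Z^{1-q}$. We say that a morphism $\cE\to\cK_{Z,e}$ is \emph{full} if evaluation at $1$ induces a surjection $F_*^e\cE\to\cO_Z$.

If $w\colon Z'\to Z$ is smooth, then $\cK_{Z',e}=w^*\cK_{Z,e}\otimes K_w^{1-q}$. Moreover, the image of evaluation on $w^*\cE\otimes K_w^{1-q}$ is the ideal generated by its image on $\cE$. Both facts are checked directly for \'etale morphisms and for $\mathbb A^1_Z\to Z$. Thus fullness is preserved by smooth pull-back, and it can be tested on a smooth cover.

\subsection{Splittings of the local model}
Take $\ell=p$, and let $\Mb$ be the geometric special fibre of $\Mloc$. We use three known facts.
\begin{itemize}
\item It is a reduced union of Schubert varieties in a partial affine flag variety of $\mathrm{Sp}_{2g}$ \cite{Go}.
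\item These Schubert varieties are normal and compatibly Frobenius split \cite[Thm.~8.4]{PR}. In particular $\Mb$ is Frobenius split.
\item It is Cohen--Macaulay \cite[Thm.~1.2]{FHLR}.
\end{itemize}
Consider the representation $W=H^0(\Mb,\cK_{\Mb,1})$ of $\cG_{\overline\F_p}$. It will take the place of the sheaf $K^{1-p}$, which need not be invertible on $\Mb$.

\begin{lemma}\label{product}
Multiplication of sections on the smooth locus extends to a full equivariant morphism $\Sym^{N_e}W\otimes\cO_{\Mb}\to\cK_{\Mb,e}$.
\end{lemma}

\begin{proof}
The sheaf $\cK_{\Mb,e}$ satisfies Serre's condition $S_2$. It is thus enough to extend products over the singular points of codimension one. A split scheme is seminormal \cite[1.2.5]{BK}, and the components of $\Mb$ are normal. The local ring at such a point is therefore the ring of tuples $(f_j)\in\prod R_j$ with a common residue, where the $R_j$ are at least two discrete valuation rings with the same residue field.

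A tuple $(\phi_j)$ of $q^{-1}$-linear maps of the fraction fields preserves this ring if and only if each $\phi_j$ preserves $R_j$ and its maximal ideal, and all the $\phi_j$ induce the same map on the residue field. Equivalently, each $\phi_j$ is a section of the $(1-q)$-th power of the logarithmic canonical module of $R_j$, and their residues agree. This condition is compatible with products, so the morphism exists.

If $\phi\in W$ is a splitting, then $\phi^{N_e}=\phi\cdot\phi^p\cdots\phi^{p^{e-1}}$ corresponds to the $e$-th iterate of $\phi$. This iterate sends $1$ to $1$, which proves fullness.
\end{proof}

Let $T$ be the diagonal torus of $\cG$. We identify its character group with $\Z^g$, so that its weights on each $\Lambda_j$ are the basis vectors and their opposites.

\begin{lemma}\label{weights}
Every weight $\chi=(\chi_1,\dots,\chi_g)$ of $W$ satisfies $|\chi_a|\leq4r(p-1)$ for all $a$.
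\end{lemma}

\begin{proof}
Fix $a$ and a sign, and define the degree of a character $\eta$ to be $\pm\eta_a$. A non-zero $\phi\in W$ of weight $\chi$ induces a non-zero $p^{-1}$-linear map on some component $Z$ of $\Mb$. On each of the $s+1$ Grassmannians, choose a Pl\"ucker coordinate of least degree among those that do not vanish identically on $Z$.

These coordinates define a dense affine open set $\Spec R$ of $Z$. The ring $R$ is generated by the standard coordinates of the Grassmannian charts, and each of them is either zero on $Z$ or of degree $\geq0$. For one Grassmannian, the absolute values of the degrees of the $g^2$ coordinates add up to at most $2g$. So $R$ is generated as an $R^p$-module by monomials of degree at most $2g(s+1)(p-1)\leq4r(p-1)$.

The map $\phi$ is non-zero on one of these monomials, say of degree $\delta$. The image has degree $(\delta\pm\chi_a)/p$, which must be non-negative. Hence $\pm\chi_a\geq-4r(p-1)$.
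\end{proof}

\subsection{Slopes}
The construction in the next proof is used by R\"ossler \cite{Ro} and Yuan \cite{Yu}.

\begin{lemma}\label{lie}
Let $G$ be a semi-abelian scheme over a smooth projective curve over $\overline\F_p$, and let $w=\deg\omega_G$. Every subsheaf of $\Lie G$ has degree at most $w$. Every subsheaf of $\Omega_G$ has degree at most $2w$.
\end{lemma}

\begin{proof}
After a Frobenius base change, the Harder--Narasimhan quotients of $\Lie G$ are strongly semistable \cite[Thm.~2.7]{Lg}. Let $\mathfrak h$ be the part with positive slopes. It has the largest degree among all subsheaves. The $p$-th power map gives a linear map $F^*\mathfrak h\to\Lie G/\mathfrak h$, which vanishes for reasons of slope. So $\mathfrak h$ is the Lie algebra of a finite flat subgroup $H$ of height one. The exact sequence
\[ 0\to\mathfrak h\to\Lie G\to\Lie(G/H)\to F^*\mathfrak h\to0 \]
gives $\deg\omega_{G/H}=w-(p-1)\deg\mathfrak h$. The left side is non-negative, because $G/H$ is semi-abelian \cite[IX.2.1]{MB2}. Hence $\deg\mathfrak h\leq w$. Finally, the annihilator in $\Lie G$ of a subbundle $\cE\subset\Omega_G$ has degree $\deg\cE-w$.
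\end{proof}

\begin{proposition}\label{bundle}
Let $Y=X\otimes\overline\F_\ell$. There is a vector bundle $\cW$ on $Y$ such that $\cW\otimes L^{24r(\ell-1)}$ is nef, together with full morphisms
\[ (\Sym^{N_e}\cW)\bigl((q-1)D\bigr)\longrightarrow\cK_{Y,e}\qquad(e\geq1). \]
\end{proposition}

\begin{proof}
If $\ell\neq p$, then $Y$ is smooth and $K_Y(D)\simeq\omega_0^{g+1}$. We take $\cW=\omega_0^{-(g+1)(\ell-1)}$.

If $\ell=p$, let $\cW$ be the bundle associated with $W$ and the torsor $\widetilde X$. Pull back the morphism of Lemma~\ref{product} along $v$, twist it by $K_v^{1-q}$, and descend it along $u$. By Proposition~\ref{diagram}, this gives the required full morphism.

To prove nefness, pull everything back to a smooth projective curve $C\to Y$, and put $w_i=\deg\omega_i$. By \eqref{hodge} and Lemma~\ref{lie}, the subbundles of $\cH_i$ have degree at most $3w_i$. Since $\deg\cH_i=0$, its quotients have degree at least $-3w_i$.

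Put $d_{s+1}=2g-d_s$. The reductive quotient of $\cG_{\overline\F_p}$ is
\[ \prod_{i=1}^s\mathrm{GL}(\Lambda_{d_i}/\Lambda_{d_{i-1}})\times\mathrm{Sp}(\Lambda_{d_{s+1}}/\Lambda_{d_s}). \]
Let $\cE_1,\dots,\cE_{s+1}$ be the bundles on $C$ attached to the standard representations of these factors. Multiplication by $p$ on the lattices makes $\cE_i$ a subbundle of $\cH_{i-1}$. For $i\leq s$, it is also a quotient of $\cH_i$.

After a Frobenius base change, we may assume that the Harder--Narasimhan quotients of the $\cE_i$ are strongly semistable. List their slopes with multiplicities as $\mu_1,\dots,\mu_g$, keeping one slope from each opposite pair for the symplectic bundle $\cE_{s+1}$. The positive slopes of $\cE_i$ add up to at most $3w_{i-1}$. For $i\leq s$, the negative ones add up to at least $-3w_i$. Therefore
\[ \sum_a|\mu_a|\leq6\sum_iw_i=6\deg L. \]

The Harder--Narasimhan filtrations reduce the structure group to a parabolic subgroup, and the associated Levi torsor is strongly semistable. Filter $W$ so that the graded pieces are simple representations of the Levi quotient. By \cite[Thm.~3.23]{RR}, the corresponding graded pieces of $\cW$ are strongly semistable. Each has slope $\sum\chi_a\mu_a$ for some weight $\chi$ of $W$. By Lemma~\ref{weights}, this slope is at least $-24r(p-1)\deg L$. Thus $\cW\otimes L^{24r(p-1)}$ is a successive extension of nef bundles on $C$, and so it is nef.
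\end{proof}

\subsection{The vanishing theorem}
From now on we put
\[ c=56r^2+r+1 . \]

\begin{theorem}\label{vanishing}
If $k_i\geq c$ for all $i$, then $\omega^\uk(-D)$ is acyclic on $X$, and $\omega^\uk$ is acyclic on $X^*$.
\end{theorem}

\begin{proof}
Choose $n'$ as in Lemma~\ref{level}, and divisible by $n^2$. Let $Y=X'\otimes\overline\F_\ell$, and let $\cW$ be given by Proposition~\ref{bundle} at level $n'$. Put
\[ \cF_e=F_*^e\bigl((\Sym^{N_e}\cW)((q-1)D')\bigr). \]

We first show that, for large $e$, the sheaf $\cF_e\otimes L^t\otimes J'^j$ is acyclic for all $t\geq24r+1$ and $1\leq j\leq r+1$. On $\mathbb P(\cW)$, consider
\[ P_j=\bigl(\cO(1)\otimes L^{24r(\ell-1)}\bigr)\otimes\bigl(L\otimes J'^j(D')\bigr)^{\ell-1}. \]
The first factor is nef and relatively ample. The second is the pull-back of an ample bundle on $Y$. Hence $P_j$ is ample. The cohomology in question is that of
\[ P_j^{N_e}\otimes(L^{24r+1}\otimes J'^j)\otimes L^{q(t-24r-1)} \]
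on $\mathbb P(\cW)$. The middle factor is fixed and the last one is nef. The claim follows from Fujita's vanishing theorem \cite[1.4.35, 1.4.36]{Laz}.

Taking $t$ large in the Leray spectral sequence gives $R^a\pi'_*(\cF_e\otimes J'^j)=0$ for $a>0$ and $1\leq j\leq r+1$. It follows that $\pi'_*(\cF_e\otimes J'^{r+1})\otimes L^t$ is acyclic for every $t\geq24r+1$.

We now apply Mumford's regularity theorem \cite[1.8.5, 1.8.24]{Laz} twice. Since $J'$ is $\pi'$-ample and $\pi'$-generated, $\cF_e\otimes J'^{r+1}$ is $\pi'$-generated. Since $L^{32}$ is ample and globally generated on $X'^*$ (Corollary~\ref{free}), the sheaf $\pi'_*(\cF_e\otimes J'^{r+1})\otimes L^{24r+1+32r}$ is globally generated. Thus $\cF_e\otimes A$ is globally generated, where
\[ A=L^{56r+1}\otimes J'^{r+1}. \]

A section of $\cF_e\otimes A$ gives an element of $\Hom(F_*^e\cO_Y,A)$. By fullness, the evaluation map $\cF_e\otimes A\to A$ is surjective. So the ample bundle $A$ satisfies the hypothesis of Lemma~\ref{criterion}. For $N=\omega^\uk\otimes J'^{\,r^2+r+1}$, the bundle
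\[ N\otimes A^{-r}=(\omega^\uk\otimes L^{-c})\otimes(L\otimes J') \]
is the product of a nef bundle and an ample one. Hence $N$ is acyclic on $Y$. This holds for every $\ell\nmid n$, so $N$ is acyclic on $X'$. By Lemma~\ref{level}(c), $\omega^\uk(-D)$ is acyclic on $X$.

Applying this to large powers of $L$ shows that $R^a\pi_*\cO(-D)=0$ for $a>0$, as is also proved in \cite[\S8]{Lan2}. So $\omega^\uk\otimes\cI_{g-1}$ is acyclic on $X^*$. The same result applies to each $X_{V'}^*$, since $c$ increases with the genus and the weights of $\nu_{V'}^*\omega^\uk$ are at least $c$. The case of genus $0$ is trivial. By Proposition~\ref{siegel}(a), every $\omega^\uk\otimes\cI_{h-1}/\cI_h$ is acyclic, and therefore so is $\omega^\uk$.
\end{proof}

\section{Minimal compactification}

We return to the hypothesis $g\geq2$. By the Koecher principle \cite{St2}, the sections of $\omega^\uk\otimes M$ are the same on $\cA$ and on $X$. We first determine the ample weights.

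\begin{proposition}\label{cone}
The sheaf $\omega^\uk$ is ample on $X^*$ if every $k_i$ is positive. Otherwise it is not even ample on $\cA$.
\end{proposition}

\begin{proof}
The first assertion holds because $L$ is ample and the $\omega_i$ are semi-ample. For the second, it suffices to find for each $i$ a complete curve in $\cA\otimes\overline\F_p$ along which $G_j$ is constant for all $j\neq i$. On such a curve $\deg\omega^\uk=k_i\deg L$. It is enough to do this for $\mathcal D=\{1,\dots,g\}$, and then to forget part of the flag.

Let $E$ be a supersingular elliptic curve. If $0<i<g$, take $G_0=E^g$ with a complete flag in $\ker F=\alpha_p^g$. Let $H_i$ move in the projective line of subgroups between $H_{i-1}$ and $H_{i+1}$.

For $i=0$ and $i=g$ we use Moret-Bailly's pencils \cite{MB1}. The surface $B=E^2$ has a polarization $\lambda$ with kernel $\alpha_p^2$. Its quotients $B_t$ by the subgroups of order $p$ of this kernel form a non-constant family of principally polarized surfaces, with $t\in\mathbb P^1$. Apply the same construction to the dual of $B$, polarized by $p\lambda^{-1}$, and dualize. We obtain chains of isogenies of degree $p$
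\[ B'_{t'}\longrightarrow B\longrightarrow B_t,\qquad(t',t)\in\mathbb P^1\times\mathbb P^1, \]
whose composite multiplies the principal polarizations by $p$. Take the product with $E^{g-2}$, and complete the chain by applying Frobenius to these $g-2$ factors one at a time. For $i=0$, put the new steps last and let $t'$ vary. For $i=g$, put them first and let $t$ vary. In all these families the $n$-torsion is constant, so they carry level $n$ structures.
\end{proof}

Next we show that $\omega_0$ alone admits no bound independent of $p$.

\begin{proposition}\label{wall}
Suppose that $d_1<g$ and that $p$ is odd. Then $R(1,0,\dots,0)$ is not generated by its elements of degree less than $(p-1)/2$.
\end{proposition}

\begin{proof}
Let $I$ be the complete Igusa curve of level $n$ over $\overline\F_p$, for a fixed value of the Weil pairing. It carries a section $u$ of $\omega$ whose $(p-1)$-th power is the Hasse invariant. Take two ordinary points $(E,u)$ and $(E',u')$, and a fixed ordinary curve $E_0$. For $a\in\F_p^\times$, let $C_a\subset E\times E'$ be the subgroup of height one whose Lie algebra is spanned by $(u^{-1},au'^{-1})$. Define a point $y_a$ of $\cA$ by
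\[ G_0=E\times E'\times E_0^{g-2},\quad H_1=C_a\times\mu_p^{d_1-1},\quad H_i=\ker F_{E\times E'}\times\mu_p^{d_i-2}\quad(i\geq2). \]
For $f\in H^0(\cA,\omega_0^k)$ and $1\leq j\leq p-2$, put $f_j=\sum_aa^{-j}f(y_a)$.

Fix $(E',u')$. Then $f_j$ is a section of $\omega^k$ on the ordinary locus of $I$. It is regular at the cusps, because $f$ extends to $X^*$. Near a supersingular point, choose a basis $\partial$ of $\Lie E$ and write $\partial^{[p]}=h\partial$. The line spanned by $(\partial,tu'^{-1})$ is stable under the $p$-th power map when $t^p=ht$. The construction therefore extends over the algebra $\cO_I[t]/(t^p-ht)$. There $f=\sum_{j<p}c_jt^j$, with regular coefficients $c_j$.

The point $y_a$ corresponds to $t=a\,u(\partial)$. So $f_j=-c_j\,u(\partial)^j$, and $f_j/u^j$ is a global section of $\omega^{k-j}$ on $I$. Hence $f_j=0$ if $j>k$. Exchanging $E$ and $E'$ replaces $a$ by $a^{-1}$, so also $f_j=0$ if $p-1-j>k$.

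If $2k<p-1$, all the $f_j$ vanish, and $f(y_a)$ is independent of $a$. The forms with this property make up a graded subring. But the $y_a$ are distinct points of a finite fibre of $X^*\to\cA_{g,n}^*$, and $\omega_0$ is the pull-back of an ample bundle. By Stein factorization, forms of large weight separate these points. The subring is therefore proper.
\end{proof}

We can now state the precise form of our result. Recall that $c=56r^2+r+1$. Let $m$ be as in Corollary~\ref{free}, and put
\[ b=c+(r+1)m . \]
For $g\geq2$ we have $r\geq3$ and $m\leq171r$. Hence $c\leq58r^2$, $b\leq300r^2$ and $(r+1)b\leq400r^3$, which gives the constants of the introduction.

\begin{theorem}\label{main}
Let $\uk\in\Z^{s+1}$ and $\kappa=\min_ik_i$.
\begin{enumerate}
\item The sheaf $\omega^\uk$ is ample on $X^*$ if and only if $\kappa\geq1$. In that case $X^*=\Proj R(\uk)$, and $R(\uk)$ is generated in degrees less than $b$.
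\item If $\kappa\geq c$, then $\omega^\uk$ is acyclic on $X^*$, and $H^0(\cA,\omega^\uk\otimes M)=H^0(\cA,\omega^\uk)\otimes M$ for every $\Z[1/n]$-module $M$.
\item If $\kappa\geq b-m$, then $\omega^\uk$ is globally generated on $X^*$. If $\kappa\geq b$, it is very ample.
\item If $\kappa\geq(r+1)b$, then $R(\uk)$ is generated over $R(\uk)_0$ in degree one, with quadratic relations.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $N=\omega^\uk$ and $R=R(\uk)$. Assertion (2) follows from Theorem~\ref{vanishing}, Proposition~\ref{siegel}(b) and the Koecher principle. By flatness, the acyclicity also holds on every geometric fibre.

For the other assertions we follow Mumford \cite{Mu2}. Coherent cohomology on $X^*$ vanishes above degree $r$. Let $P$ be a globally generated line bundle and $\cE$ a vector bundle. The Koszul complex of a generating family of sections of $P$ shows that
\begin{equation}\label{koszul}
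H^0(\cE)\otimes H^0(P)\to H^0(\cE\otimes P)\ \text{ is onto if }\ H^a(\cE\otimes P^{-a})=0\ \text{ for }1\leq a\leq r.
\end{equation}

(1) The ampleness criterion is Proposition~\ref{cone}, and it gives $X^*=\Proj R$. Apply \eqref{koszul} to $\cE=N^j$ and $P=N^m$. We get $R_jR_m=R_{j+m}$ for $j\geq c+rm$, which bounds the degrees of the generators.

(3) If $\kappa\geq c+rm$, then on every geometric fibre $N$ is $0$-regular with respect to the ample and globally generated bundle $L^m$. So on these fibres $N$ is globally generated and $N\otimes L^m$ is very ample \cite[1.8.5, 1.8.22]{Laz}. By (2), their sections commute with base change, so the same holds over $\Z[1/n]$.

(4) Call a vector bundle $\cE$ \emph{good} if $\cE\otimes\omega^{\underline u}$ is acyclic whenever $u_i\geq-rb$ for all $i$. By (2), $N$ is good. Let $N'=\omega^{\uk'}$, with $k'_i\geq b$ for all $i$. It is a product of bundles $\omega_i^m$ and of one bundle whose weights lie between $b-m$ and $b$. All these factors are globally generated, and their weights lie in $[0,b]$. Applying \eqref{koszul} to one factor at a time, we find that
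\begin{equation}\label{onto}
H^0(\cE)\otimes H^0(N')\longrightarrow H^0(\cE\otimes N')\quad\text{is onto for every good }\cE .
\end{equation}
In particular $R$ is generated by $R_1$.

Let $\cE_N$ be the kernel of the surjection $R_1\otimes_{R_0}\cO_{X^*}\to N$. The bundles $N'$ and $N\otimes N'$ are acyclic, and \eqref{onto} holds for $\cE=N$. So $\cE_N\otimes N'$ is acyclic for every $N'$ as above. Since $\kappa\geq(r+1)b$, it follows that $\cE_N\otimes N^j$ is good for every $j\geq1$. Its sections form the kernel $K_j$ of $R_1\otimes_{R_0}R_j\to R_{j+1}$. By \eqref{onto}, the map $K_j\otimes R_1\to K_{j+1}$ is onto for every $j\geq1$. By induction on the degree, $K_1$ generates the ideal of relations of $R$.
\end{proof}

\end{document}
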